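\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[a4paper,body={160mm,235mm},centering]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\bH}{\mathbb H}
\newcommand{\bS}{\mathbb S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cL}{\mathcal L}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}
\title[Nelson's SDE with infinite energy]{On Nelson's Stochastic Differential Equation for wave functions of infinite energy}
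\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct the process of Nelson's stochastic mechanics for every normalized $L^2$ solution of the Schr\"odinger equation on $\R^d$, in any dimension and for a class of potentials containing the many-body Coulomb ones. This removes the finite energy assumption from Carlen's existence theorem. The drift is in general not a function, and we give it a meaning as a process of zero quadratic variation. We then show that the solution is unique, Markov and stable for a dense $G_\delta$ set of states. For the free equation in dimension $d\ge2$, we exhibit a state with two different solutions, both limits of Carlen's diffusions. The construction combines forward and backward martingales with a refinement of the local smoothing effect, which we derive from the fractal $L^2$ estimate of Du and Zhang.
\end{abstract}

\maketitle

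\section{Introduction}

\subsection{The problem and earlier results}
Fix $T>0$ and $d\ge1$, and let $\psi$ solve the Schr\"odinger equation
\begin{equation}\label{SCH}
\ii\partial_t\psi=-\tfrac12\Delta\psi+V\psi\quad\text{on }[0,T]\times\R^d,
\end{equation}
with $\|\psi_0\|_{L^2}=1$. This paper deals with the \emph{formal} SDE
\begin{equation}\label{SDE}
X_t=X_0+\int_0^tb(s,X_s)\,ds+W_t,\qquad b=\Re\frac{\nabla\psi}{\psi}+\Im\frac{\nabla\psi}{\psi},\qquad {\rm Law}(X_t)=|\psi_t|^2dx,
\end{equation}
where $W$ is a $d$-dimensional Brownian motion. Nelson \cite{Nel66,Nel85} introduced it in order to describe a quantum particle by continuous random trajectories which obey the Born rule.

There are two reasons why \eqref{SDE} is only formal. The first is that $b$ blows up on the zero set of $\psi$. The second is that the state space of quantum mechanics is $L^2$, so that $\nabla\psi$ is merely a distribution. The existing theory handles the first difficulty under assumptions which exclude the second.

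\medskip
\emph{States of finite energy: $\psi_0\in H^1$.} The reference result is that of Carlen \cite{Car84}, who constructed a Markov weak solution of \eqref{SDE} for all such states and all potentials of Rellich class. Other constructions were given by Zheng \cite{Zhe85}, through tightness, and by Cattiaux and L\'eonard \cite{CL94}, through entropy minimization. Dell'Antonio and Posilicano \cite{DP91} proved that the law depends continuously on the wave function in the $H^1$ topology. These works rest on the bound
\[
\E\int_0^T|b(s,X_s)|^2ds\le2\int_0^T\|\nabla\psi_s\|_{L^2}^2ds<\infty ,
\]
which is also the natural assumption for time reversal, see F\"ollmer \cite{Fol86} and Cattiaux, Conforti, Gentil and L\'eonard \cite{CCGL23}.

\medskip
\emph{General theories of singular drifts.} The superposition principle, see Trevisan \cite{Tre16} and Bogachev, R\"ockner and Shaposhnikov \cite{BRS21}, builds a process from a solution of the Fokker--Planck equation under much weaker integrability. It still needs $|\psi|^2b$ to be a locally integrable function, which fails for a generic state in $L^2$ (Remark \ref{REM_GEN}). Distributional drifts have been treated when their regularity exceeds $-1/2$ with high integrability, as in Flandoli, Issoglio and Russo \cite{FIR17}, or when their divergence is controlled, as in Hao and Zhang \cite{HZ23} and Gr\"afner and Perkowski \cite{GP24}. In our case, the local smoothing effect \cite{CS88,Sjo87,Veg88} only puts $\nabla\psi$ in $L^2_tH^{-1/2}_{x,\rm loc}$. This is far outside the first range, no bound on the divergence is available, and one still has to divide by $\psi$.

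\medskip
\emph{States of infinite energy.} They appear in the simplest idealized experiments, since a sharp slit or a sharp position measurement multiplies the wave function by an indicator. Hall \cite{Hal04} stressed that a complete trajectory theory has to cover every vector of the Hilbert space. He argued that Nelson's theory does not, because for some states the velocity field is not defined. His examples include a plane wave cut by a slit and Berry's fractal wave function in a box \cite{Ber96}. We know of no construction of a solution of \eqref{SDE} for general $L^2$ states.

\subsection{Purpose of the paper}
We show that on $\R^d$ \emph{every} state carries a solution of \eqref{SDE}, which is a limit of Carlen's diffusions (Theorem \ref{THM_EX}). We next ask whether the state determines the process. It does for a dense $G_\delta$ set of states, which contains Hall's slit state (Theorem \ref{THM_UNI}). It does not for all states when $d\ge2$, even for a free particle (Theorem \ref{THM_NON}). Thus, in the whole space, what can fail at infinite energy is the uniqueness of the process, and never its existence.

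The central step is an estimate for Carlen's diffusions which does not involve their energy. We bound the integral of $\nabla g/\psi$ along the trajectory by the $L^2_tH^{1/2}_x$ norm of $g$, uniformly over normalized $\psi$. To this end we split $\bar\psi\nabla g$ into an integrable function and derivatives of functions which vanish wherever $\psi$ does. The cost of this splitting is a norm of order $1/2$ built on the oscillations of $\psi$ along lines. This norm is stronger than the $H^{1/2}$ norm, and we prove that the Schr\"odinger flow controls it as well.

Several ingredients come from other works. Derivative terms are handled by the forward--backward martingale method of Lyons and Zheng \cite{LZ88}. Including the resulting estimate in the notion of solution follows the energy solutions of Gubinelli and Jara \cite{GJ13}, see also \cite{GP24}. For $H^{1/2}$ maps of modulus one, a splitting of the current into a gradient and an integrable part goes back to Bourgain, Brezis and Mironescu \cite{BBM04}. Our oscillation estimate uses the theorem of Du and Zhang \cite{DZ19} and their way of linearizing a maximal function, in a space direction instead of time; maximal estimates along general lines are also considered by Lin \cite{Lin26}. The Baire argument is the one familiar from generic uniqueness for ODEs. The counterexample relies on mixing at infinitely many scales in finite time, an idea used by Depauw \cite{Dep03} for the transport equation.

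\subsection{Assumptions and main results}
We now make the above statements precise.

\medskip
\noindent\textbf{Setting.} The potential is assumed throughout to satisfy the following condition.
\begin{itemize}
\item[\textbf{(V)}] $V(x)=\sum_{k=1}^mV_k(\pi_kx)$, where $\pi_k$ is the orthogonal projection on a subspace $E_k\subset\R^d$ of dimension $d_k\ge1$, and $V_k\in L^{p_k}(E_k;\R)$ with $2\le p_k\le\infty$ and $p_k>d_k/2$.
\end{itemize}
This covers bounded potentials and the Coulomb potentials of atoms and molecules. Such a $V$ is $\Delta$-bounded with relative bound zero, hence of Rellich class. The flow of \eqref{SCH} is therefore unitary on $L^2$, and strongly continuous and uniformly bounded on $H^1$.

A \emph{wave} is a solution of \eqref{SCH} with datum in $L^2$. It has \emph{finite energy} if the datum is in $H^1$, and it is \emph{normalized} if the datum is in the unit sphere $\bS$ of $L^2$. We fix a Borel version of $\psi$ and put $\rho=|\psi|^2$. Quotients by $\psi$ or $\rho$ are set to $0$ where $\psi=0$.

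Let $\zeta\in C_c^\infty(B_2)$ be equal to $1$ on $B_1$, with $0\le\zeta\le1$, and put $\zeta_R=\zeta(\cdot/R)$. Let $\kappa\in C_c^\infty(B_1)$ be a probability density and $\kappa_\eps=\eps^{-d}\kappa(\cdot/\eps)$. With $\bH=L^2([0,T];H^{1/2}(\R^d))$, every wave $\phi$ satisfies the local smoothing estimate
\begin{equation}\label{SMOOTH}
\|\zeta_R\phi\|_{\bH}\le C\sqrt R\,\|\phi_0\|_2,\qquad R\ge1,
\end{equation}
which is contained in Proposition \ref{PROP_OSC} below.

Let $X$ be the canonical process on $\Omega=C([0,T];\R^d)$, and $\tau_R=T\wedge\inf\{t:|X_t|\ge R\}$. The \emph{forward} and \emph{backward} filtrations are the completed filtrations of $(X_t)$ and $(X_{T-t})$. A law on $\Omega$ is \emph{Markov at time $s$} if $X|_{[0,s]}$ and $X|_{[s,T]}$ are conditionally independent given $X_s$.

We use Carlen's theorem \cite{Car84} in the following form; the backward part can also be read from \cite{Fol86,CCGL23}. If $\psi$ is a normalized wave of finite energy, there is a law $\P^\psi$, Markov at every time, under which $X_t$ has density $\rho_t$ for all $t$ and, with $Z_t=\int_0^t(\nabla\psi/\psi)(s,X_s)ds$, the processes
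\begin{equation}\label{BM}
W_t=X_t-X_0-\Re\big[(1-\ii)Z_t\big],\qquad \widehat W_t=X_{T-t}-X_T-\Re\big[(1+\ii)(Z_T-Z_{T-t})\big]
\end{equation}
are Brownian motions of the forward and of the backward filtration respectively.

\medskip
\noindent\textbf{Meaning of the drift and notion of solution.} We keep \eqref{BM} as the equation, so that only $Z$ has to be defined. For a continuous process $A$ and a law $\P$, put
\[
\cN(A)=\E\sup_{t\le T}|A_t|+\sup_{0=t_0<\dots<t_l=T}\E\Big(\sum_j|A_{t_{j+1}}-A_{t_j}|^2\Big)^{1/2}.
\]
Given a normalized wave $\psi$, write $J_t(F)=\int_0^tF(s,X_s)ds$ and $I(g)=J(\nabla g/\psi)$. Consider the following conditions on $\P$.
\begin{itemize}
\item[\textbf{(B)}] For every $t\in[0,T]$, the law of $X_t$ is $\rho_t\,dx$.
\item[\textbf{(E$_K$)}] $\cN(I(g))\le K\sqrt R\,\|g\|_{\bH}$ for all $R\ge1$ and all $g\in C_c^\infty(\R\times B_R;\mathbb C)$.
\end{itemize}
Condition (B) alone gives
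\begin{equation}\label{TRIV}
\cN(J(F))\le2\|\rho F\|_{L^1([0,T]\times\R^d)},\qquad\text{hence}\qquad\cN(I(g))\le C\|\nabla g\|_{L^2([0,T]\times\R^d)} .
\end{equation}

\begin{lem}\label{LEM_Z}
Assume {\rm (B)} and {\rm (E$_K$)}. As $\eps\to0$, the processes
\[
\int_0^t\frac{\nabla(\psi*\kappa_\eps)}{\psi}(s,X_s)\,ds
\]
converge in probability, uniformly on $[0,T]$, to a continuous adapted process $Z$ which does not depend on $\kappa$. The quadratic variation of $Z$ along any deterministic sequence of partitions with vanishing mesh tends to $0$ in probability.
\end{lem}

\begin{df}\label{DEF}
Let $\psi$ be a normalized wave. We denote by $\cS_K(\psi)$ the set of laws on $\Omega$ which satisfy (B) and (E$_K$), and under which the processes \eqref{BM}, with $Z$ given by Lemma \ref{LEM_Z}, are Brownian motions of the forward and backward filtration respectively. A \emph{solution} of \eqref{SDE} is a law which belongs to $\cS_K(\psi)$ for some $K<\infty$.
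\end{df}

\noindent\textbf{Existence.} Our first result holds for every state.

\begin{thm}\label{THM_EX}
There is $K_0=K_0(d,T,V)$ such that $\cS_{K_0}(\psi)\ne\emptyset$ for every $\psi_0\in\bS$. More precisely, let $\psi_0^n\in\bS\cap H^1$ converge to $\psi_0$ in $L^2$. Then $(\P^{\psi^n})$ is tight, and each of its limit points belongs to $\cS_{K_0}(\psi)$ and is Markov at almost every time.
\end{thm}

\noindent\textbf{Uniqueness and its failure.} Let $\cU$ be the set of $\psi_0\in\bS$ for which \eqref{SDE} has exactly one solution.

\begin{thm}\label{THM_UNI}
The following statements hold.
\begin{itemize}
\item[(i)] $\cU$ contains every state such that $\nabla\psi\in L^2_{\rm loc}((0,T)\times\R^d)$. In particular it contains $\bS\cap H^1$, where the solution is $\P^\psi$. If $V=0$, it contains all states with $\psi_0\in H^{1/2}$ or $|x|\psi_0\in L^2$.
\item[(ii)] $\cU$ is a dense $G_\delta$ subset of $\bS$. The map which sends $\psi_0\in\cU$ to its solution is continuous from the $L^2$ topology to the topology of weak convergence.
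\item[(iii)] For $\psi_0\in\cU$, the solution is Markov at every time.
\end{itemize}
\end{thm}

\begin{thm}\label{THM_NON}
Let $d\ge2$ and $V=0$. There are Schwartz functions $\psi^n_0\in\bS$ which converge in $L^2$ to some $\psi_0$, and such that $(\P^{\psi^n})$ does not converge weakly. Hence \eqref{SDE} has at least two solutions for this state, and Carlen's map has no continuous extension to $\bS$.
\end{thm}

\begin{rem}[On what is not covered]
We do not know whether $\cU=\bS$ when $d=1$, nor whether each state outside $\cU$ has a solution which is Markov at every time. The proofs use local smoothing, so they do not apply to a particle in a box.
\end{rem}

\medskip
\noindent\textbf{Plan.} In Section \ref{SEC_EX} we state two a priori estimates and deduce from them Lemma \ref{LEM_Z} and Theorem \ref{THM_EX}. The first estimate concerns the Schr\"odinger flow and is proved in Section \ref{SEC_PDE}. The second concerns the drift and is proved in Section \ref{SEC_DRIFT}. Section \ref{SEC_UNI} contains the proofs of Theorems \ref{THM_UNI} and \ref{THM_NON}, apart from one computation which is given in Appendix \ref{APP}.

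\medskip
\noindent\textbf{Notation.} $B_R$ is the open ball of radius $R$ centered at the origin, $(e_\nu)$ is the canonical basis, and $U(t)=e^{\ii t\Delta/2}$. Convolutions act on the space variable. The norm $\|\cdot\|_p$ is taken on $\R^d$ or on $[0,T]\times\R^d$ according to its argument, and $\|A\|_\infty=\sup_t|A_t|$ for a process. Up to Subsection \ref{SUB_GEN}, constants $C$ depend only on $d$, $T$, $V$ and the fixed cut-off functions. In particular they do not depend on $R$ or on the energy.

\section{Existence of a solution: proof of Theorem \ref{THM_EX}}\label{SEC_EX}

\subsection{The a priori estimates}
For a function $f$ on $\R^d$, an index $1\le\nu\le d$ and an integer $k\ge0$, let
\[
\omega_k^\nu f(x)=\operatorname*{ess\,sup}_{|a|,|a'|\le2^{-k}}|f(x+ae_\nu)-f(x+a'e_\nu)| .
\]
Let $Y_R$ be the Banach space with norm
\[
\|f\|_{Y_R}^2=\|f\|_2^2+\sum_{\nu=1}^d\sum_{k\ge0}2^k\|\omega_k^\nu f\|^2_{L^2(B_R)} .
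\]

\begin{prop}[Local smoothing for oscillations]\label{PROP_OSC}
For every wave $\phi$ and every $R\ge1$,
\begin{equation}\label{OSC}
\|\phi\|_{L^2([0,T];Y_R)}\le C\sqrt R\,\|\phi_0\|_2,
\end{equation}
and \eqref{SMOOTH} holds.
\end{prop}

\begin{prop}[Uniform estimate of the drift]\label{PROP_DRIFT}
There is $K_0=K_0(d,T,V)$ such that $\P^\psi$ satisfies {\rm (E$_{K_0}$)} for every normalized wave $\psi$ of finite energy.
\end{prop}

For finite energy, \eqref{TRIV} shows that the process of Lemma \ref{LEM_Z} is the ordinary integral $I(\psi)$. Proposition \ref{PROP_DRIFT} thus says that $\P^\psi\in\cS_{K_0}(\psi)$.

\subsection{Construction of the drift: proof of Lemma \ref{LEM_Z}}
By Fatou's lemma, the continuous processes with $\cN<\infty$ form a Banach space. Hence $I$ extends by density, with the bound (E$_K$), to all $g\in\bH$ whose spatial support is a compact subset of $B_R$. By \eqref{TRIV}, the extension agrees with the ordinary integral when $\nabla g\in L^2$. From \eqref{SMOOTH} we get, for every wave $\phi$,
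\begin{equation}\label{WAVE}
\cN(I(\zeta_R\phi))\le CKR\,\|\phi_0\|_2 .
\end{equation}
Now $I(\psi*\kappa_\eps)=I(\zeta_R(\psi*\kappa_\eps))$ on $[0,\tau_R]$, and $\zeta_R(\psi*\kappa_\eps)\to\zeta_R\psi$ in $\bH$. Since $\P(\tau_R<T)\to0$ as $R\to\infty$, the limit $Z$ exists, and
\begin{equation}\label{LOC}
Z=I(\zeta_R\psi)\quad\text{on }[0,\tau_R].
\end{equation}
For smooth $g$, the process $I(g)$ is absolutely continuous and has zero quadratic variation. Such processes approximate $I(\zeta_R\psi)$ in the norm $\cN$, which controls the sums of squared increments uniformly over partitions. So $I(\zeta_R\psi)$ has zero quadratic variation, and so does $Z$. \qed

\subsection{From the estimates to the SDE}
The first part of Theorem \ref{THM_EX} is the case $\P_n=\P^{\psi^n}$ of the next statement.

\begin{prop}\label{PROP_STAB}
Let $\psi^n_0\to\psi_0$ in $\bS$, and let $\P_n\in\cS_K(\psi^n)$ with $K$ fixed. Then $(\P_n)$ is tight and its limit points belong to $\cS_K(\psi)$.
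\end{prop}

We prove it in steps \emph{(i)} to \emph{(iii)}. Step \emph{(iv)} gives the Markov property and completes the proof of the theorem. An index $n$ marks the objects attached to $(\psi^n,\P_n)$. Note that $\psi^n_t\to\psi_t$ in $L^2$ and $\rho^n_t\to\rho_t$ in $L^1$, uniformly in $t$.

\medskip
\noindent\emph{(i) The paths do not escape to infinity.} Let $\phi$ be a wave of finite energy. Applying \eqref{TRIV} to $\zeta_R\phi$ and \eqref{WAVE} to $\psi^n-\phi$, we obtain
\[
\E_n\|I^n(\zeta_R\psi^n)\|_\infty\le C\|\phi_0\|_{H^1}+CKR\,\|\psi_0^n-\phi_0\|_2 .
\]
On the event $\{\|X\|_\infty\ge R\}$, \eqref{BM} and \eqref{LOC} give
\[
R\le|X_{\tau_R}|\le|X_0|+\|W^n\|_\infty+\sqrt2\,\|I^n(\zeta_R\psi^n)\|_\infty .
\]
The laws of $X_0$ are tight and $W^n$ is a Brownian motion. By Markov's inequality,
\[
\limsup_{R\to\infty}\,\limsup_{n\to\infty}\,\P_n(\|X\|_\infty\ge R)\le CK\|\psi_0-\phi_0\|_2 .
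\]
As $H^1$ is dense in $L^2$, the left-hand side vanishes.

\medskip
\noindent\emph{(ii) Tightness.} Fix $\eps>0$, and take $R\ge2$ with $\limsup_n\P_n(\|X\|_\infty\ge R-1)\le\eps/2$. For $g\in C_c^\infty(\R\times B_{2R})$ and $F\in C_c(\R\times\R^d;\mathbb C^d)$,
\begin{equation}\label{APPROX}
\cN_n\big(I^n(\zeta_R\psi^n)-J(F)\big)\le K\sqrt{2R}\,\|\zeta_R\psi^n-g\|_{\bH}+2\|\overline{\psi^n}\,\nabla g-\rho^nF\|_1 .
\end{equation}
By \eqref{SMOOTH}, the right-hand side converges to the same expression with $\psi$ in place of $\psi^n$. We make this limit smaller than $\eps^2/2$ by choosing first $g$ and then $F$. The second choice is possible because $\nabla g/\psi\in L^1(\rho\,dt\,dx)$. With \eqref{LOC}, this yields
\begin{equation}\label{CLOSE}
\limsup_n\P_n\big(\|Z^n-J(F)\|_\infty>\eps\big)\le\eps .
\end{equation}
The paths of $J(F)$ are uniformly Lipschitz. As $\eps$ is arbitrary, the laws of $Z^n$ are tight. By \eqref{BM}, so is $(\P_n)$.

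\medskip
\noindent\emph{(iii) The limit points are solutions.} Suppose that $\P_n\to\P$ along a subsequence. Condition (B) passes to the limit. For $F$ as above, $J(F)$ is a bounded continuous function of the path. So, for any $R\ge1$ and $g\in C_c^\infty(\R\times B_R)$,
\[
\cN(J(F))\le\liminf_n\cN_n(J(F))\le K\sqrt R\,\|g\|_{\bH}+2\|\bar\psi\nabla g-\rho F\|_1 .
\]
Letting $F\to\nabla g/\psi$ in $L^1(\rho\,dt\,dx)$, we get (E$_K$) for $\P$. In particular $Z$ is defined under $\P$.

Take again $\eps,R,g,F$ as in step \emph{(ii)}. The portmanteau theorem gives $\P(\|X\|_\infty\ge R)\le\eps/2$, and \eqref{APPROX} also holds for $(\psi,\P)$. Hence $\P(\|Z-J(F)\|_\infty>\eps)\le\eps$. Together with \eqref{CLOSE} and the convergence in law of $(X,J(F))$, this shows that the law of $(X,Z^n)$ under $\P_n$ converges to that of $(X,Z)$ under $\P$. For $s<t$, $\xi\in\R^d$ and a bounded continuous function $\Xi$ of $X|_{[0,s]}$, we may therefore pass to the limit in
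\[
\E_n\big[\Xi\,e^{\ii\xi\cdot(W^n_t-W^n_s)}\big]=e^{-|\xi|^2(t-s)/2}\,\E_n[\Xi].
\]
Thus $W$ is a Brownian motion of the forward filtration. The argument for $\widehat W$ is the same. This proves Proposition \ref{PROP_STAB}.

\medskip
\noindent\emph{(iv) The Markov property.} Now let $\P_n=\P^{\psi^n}\to\P$. Let $\Xi:\Omega\to[-1,1]$ be continuous. Choose jointly measurable versions of $u_n(s,x)=\E_n[\Xi\,|\,X_s=x]$ and $u(s,x)=\E[\Xi\,|\,X_s=x]$, bounded by $1$. We claim that
\begin{equation}\label{STRONG}
w_n^\Xi:=u_n\psi^n\longrightarrow w^\Xi:=u\psi\quad\text{in }L^2([0,T]\times\R^d).
\end{equation}
For each $s$, $u_n(s)\rho^n_s\to u(s)\rho_s$ weakly as measures. So every weak-$*$ limit point of $u_n(s)$ in $L^\infty$ equals $u(s)$ on $\{\rho_s>0\}$, and $w_n^\Xi(s)\to w^\Xi(s)$ weakly in $L^2(\R^d)$. By dominated convergence, $w_n^\Xi*\kappa_\eps\to w^\Xi*\kappa_\eps$ in $L^2([0,T]\times B_R)$ for all $\eps$ and $R$.

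Next, for $g\in C_c^\infty(\R\times B_R)$,
\[
\Big|\int_0^T\!\!\int\overline{w_n^\Xi}\,\nabla g\,dx\,ds\Big|=\big|\E_n[\Xi\,I^n_T(g)]\big|\le K_0\sqrt R\,\|g\|_{\bH}.
\]
By duality, for each $R$ the sequence $\nabla(\zeta_Rw_n^\Xi)$ is bounded in $L^2([0,T];H^{-1/2})$, so that $\zeta_Rw_n^\Xi$ is bounded in $\bH$. Hence $w_n^\Xi*\kappa_\eps-w_n^\Xi\to0$ in $L^2([0,T]\times B_R)$ as $\eps\to0$, uniformly in $n$. The bound $|w_n^\Xi|\le|\psi^n|$ controls the complement of $B_R$, and \eqref{STRONG} follows.

Let $s_1<s_2$, and let $\Xi$, $\Xi'$ be as above and depend only on $X|_{[0,s_1]}$ and $X|_{[s_2,T]}$ respectively. Since $\P_n$ is Markov, $\E_n[\Xi\Xi']=\langle w_n^\Xi(s),w_n^{\Xi'}(s)\rangle_{L^2}$ for $s\in[s_1,s_2]$. By \eqref{STRONG}, the right-hand side converges in $L^1(s_1,s_2)$. Therefore
\[
\E[\Xi\Xi']=\E\big[\E[\Xi|X_s]\,\E[\Xi'|X_s]\big]\quad\text{for a.e. }s\in[s_1,s_2].
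\]
Let $s_1,s_2$ range over the rationals, and $\Xi,\Xi'$ over countable multiplicative families which generate the corresponding $\sigma$-fields. By the monotone class theorem, for almost every $s$ the families $(X_r)_{r<s}$ and $(X_r)_{r>s}$ are conditionally independent given $X_s$. As paths are continuous, $\P$ is Markov at such times. \qed

\section{Analysis of the Schr\"odinger flow: proof of Proposition \ref{PROP_OSC}}\label{SEC_PDE}

\subsection{Tools from harmonic analysis}
The first tool is the local smoothing inequality \cite{CS88,Sjo87,Veg88,KPV91}: for all $R>0$,
\begin{equation}\label{KATO}
\int_\R\int_{B_R}|U(t)f|^2dx\,dt\le CR\int|\xi|^{-1}|\hat f(\xi)|^2d\xi .
\end{equation}

The second is \cite[Corollary 1.7]{DZ19} with $\alpha=n=d$. Let $L\ge1$, and let $\Gamma$ be a union of lattice unit cubes in the ball of radius $L$ of $\R^{1+d}$. Suppose that each ball of radius $r\ge1$ contains at most $\gamma r^d$ of these cubes. If $\hat f$ is supported in $B_1$, then for every $\eps>0$,
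\begin{equation}\label{DZ}
\|U(\cdot)f\|_{L^2(\Gamma)}\le C_\eps\,\gamma^{\frac1{d+1}}L^{\frac d{2(d+1)}+\eps}\|f\|_2 .
\end{equation}
The different normalization of time in \cite{DZ19} only affects the constant. Put $\eta=1/(2d+4)$, so that $d/(d+1)<1-2\eta$.

Bernstein's inequality would give the next lemma with $\eta=0$. What matters for us is that $\eta>0$.

\begin{lem}\label{LEM_MAX}
Let $v=U(\cdot)f$ with $\hat f$ supported in $\overline B_{1/4}$. Let $Q\subset\R^{1+d}$ be a cube of side $L\ge1$ with edges parallel to the axes, with time interval $J_Q$ and spatial center $x_Q$. Then for each $\nu$,
\[
\int_Q\sup_{|a|\le L}|v(t,x+ae_\nu)|^2dx\,dt\le CL^{1-2\eta}\int_{J_Q}\int_{\R^d}|v(s,y)|^2\Big(1+\frac{|y-x_Q|}L\Big)^{-d-3}dy\,ds .
\]
\end{lem}

\begin{proof}
Denote the left-hand side by $M(v)$. Fix $s\in J_Q$, and translate so that $s=0$ and $x_Q=0$; we write again $f=v(0)$. It is enough to prove
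\begin{equation}\label{MAX0}
M(v)\le CL^{2-2\eta}\int|f(y)|^2(1+|y|/L)^{-d-3}dy ,
\end{equation}
since the lemma follows by averaging over $s$. The points involved in $M(v)$ satisfy $|t|\le L$ and $|x+ae_\nu|\le c_dL$.

Let first $v'=U(\cdot)f'$, where $\hat{f'}$ is supported in $B_1$. Group the lattice unit cubes which meet the region involved into columns parallel to $e_\nu$. In each column select one cube on which $\sup|v'|$ is largest, and let $\Gamma$ be the union of the selected cubes. A ball of radius $r\ge1$ meets at most $Cr^d$ columns, so \eqref{DZ} applies with $\gamma\le C$. Each derivative $\partial^\alpha_{t,x}v'$ is a free wave with frequencies in $B_1$ and $L^2$ norm at most $\|f'\|_2$. By the Sobolev inequality on unit cubes,
\begin{equation}\label{MAX1}
M(v')\le CL\sum_{q\subset\Gamma}\sup_q|v'|^2\le CL\sum_{|\alpha|\le d+1}\|\partial^\alpha_{t,x}v'\|_{L^2(\Gamma)}^2\le CL^{2-2\eta}\|f'\|_2^2 .
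\end{equation}

Now take $\chi\in C_c^\infty(B_1)$ equal to $1$ on $\overline B_{1/4}$, put $L'=(2c_d+4)L$, and write
\[
f=\chi(D)(f\mathbf 1_{B_{L'}})+\chi(D)(f\mathbf 1_{B_{L'}^c}).
\]
We apply \eqref{MAX1} to the first term. By non-stationary phase, the kernel of $U(t)\chi(D)$ is $O(|z|^{-2d-3})$ for $|z|\ge2|t|$. At the points involved in $M$, the evolution of the second term is thus bounded by
\[
C\int_{|y|\ge L'}|y|^{-2d-3}|f(y)|\,dy\le CL^{-d-1}\Big(\int|f(y)|^2(1+|y|/L)^{-d-3}dy\Big)^{1/2}.
\]
As $|Q|=L^{d+1}$, this proves \eqref{MAX0}.
\end{proof}

\subsection{The free flow}
We prove \eqref{OSC} for $V=0$. Let $\phi=\sum_{j\ge0}\phi^j$ be a Littlewood--Paley decomposition. The frequencies of $\phi^j$ satisfy $|\xi|\le2^{j+1}$, and also $|\xi|\ge2^{j-1}$ if $j\ge1$. Put $c_j=\|\phi^j_0\|_2$, so that $\sum c_j^2\le C\|\phi_0\|_2^2$. We show that
\begin{equation}\label{DYAD}
2^{k/2}\|\omega^\nu_k\phi^j\|_{L^2([0,T]\times B_R)}\le C\sqrt R\;2^{-\eta|j-k|}c_j .
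\end{equation}
Since $\omega_k^\nu$ is subadditive, \eqref{OSC} then follows from Young's inequality for sequences.

\medskip
\noindent\emph{(i) Low frequencies: $j\le k$.} We have
\begin{equation}\label{FTC}
\omega_k^\nu f(x)\le\int_{|a|\le2^{-k}}|\partial_\nu f(x+ae_\nu)|\,da .
\end{equation}
Using \eqref{KATO} if $j\ge1$, and the conservation of the $L^2$ norm if $j=0$, we get
\[
\|\omega_k^\nu\phi^j\|_{L^2([0,T]\times B_R)}\le2^{1-k}\|\partial_\nu\phi^j\|_{L^2([0,T]\times B_{2R})}\le C\sqrt R\;2^{j/2-k}c_j ,
\]
which implies \eqref{DYAD}.

\medskip
\noindent\emph{(ii) High frequencies: $j>k$.} Put $\lambda=2^{j+3}$, $L=2^{-k}\lambda$ and $v(t,x)=\phi^j(t/\lambda^2,x/\lambda)$. We sum the estimate of Lemma \ref{LEM_MAX} over the cubes of a grid of side $L$ which meet $\R\times B_{\lambda R}$. Since $L\le\lambda R$, the cubes of one time layer satisfy
\[
\sum_Q\Big(1+\frac{|y-x_Q|}L\Big)^{-d-3}\le C\Big(1+\frac{|y|}{\lambda R}\Big)^{-2}.
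\]
Returning to the original variables, we find
\[
\|\omega_k^\nu\phi^j\|^2_{L^2([0,T]\times B_R)}\le CL^{1-2\eta}\int_\R\int_{\R^d}|\phi^j|^2\Big(1+\frac{|y|}R\Big)^{-2}dy\,ds\le C\,2^{(j-k)(1-2\eta)}R\,2^{-j}c_j^2 .
\]
The last inequality comes from \eqref{KATO} on the balls $B_{2^lR}$, $l\ge0$. This is \eqref{DYAD}.

\subsection{Adding the potential and conclusion}
We use Strichartz estimates in part of the variables, as is usual for many-body problems, see \cite{Yaj16}. Define $r_k$ and $q_k$ by $1/r_k=1/2-1/(2p_k)$ and $2/q_k=d_k/(2p_k)$. By (V), $q_k>2$, and $(q_k,r_k)$ is a Strichartz pair in dimension $d_k$. For an interval $J=[t_0,t_1]\subset[0,T]$, put
\[
S_k=L^{q_k}\big(J;L^{r_k}(E_k;L^2(E_k^\perp))\big),\qquad\|\phi\|_J=\sum_k\|\phi\|_{S_k}+R^{-1/2}\|\phi\|_{L^2(J;Y_R)},
\]
and let $S_k'$ be the space with the conjugate exponents. The Strichartz inequality on $E_k$, unitarity on $E_k^\perp$ and Minkowski's inequality bound $\|U(\cdot)f\|_{S_k}$ by $C\|f\|_2$. With the free case of \eqref{OSC}, this gives $\|U(\cdot)f\|_J\le C\|f\|_2$. By duality, $F\mapsto\int_JU(\cdot-s)F_s\,ds$ is bounded from $S_k'$ to the norm $\|\cdot\|_J$.

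The Christ--Kiselev lemma \cite{CK01} states that an integral operator which is bounded from $L^p$ to $L^q$ in time, with values in Banach spaces and $p<q$, remains bounded when its kernel is restricted to $s<t$. It applies here because $q_k'<2$, while all the time exponents in $\|\cdot\|_J$ are at least $2$.

If $\phi$ has finite energy, then $\|\phi\|_J<\infty$ by the Sobolev inequality and \eqref{FTC}. Duhamel's formula and H\"older's inequality yield
\[
\|\phi\|_J\le C\|\phi_{t_0}\|_2+C\sum_k\|V_k\phi\|_{S_k'}\le C\|\phi_0\|_2+C\sum_k|J|^{1-2/q_k}\|V_k\|_{L^{p_k}}\|\phi\|_J .
\]
The last term is absorbed when $|J|$ is smaller than a constant independent of $R$. Summing over finitely many intervals gives \eqref{OSC} for finite energy. The general case follows by density.

Finally, $\|f\|^2_{H^{1/2}}$ is equivalent to $\|f\|_2^2+\sum_\nu\int_0^1h^{-2}\|f(\cdot+he_\nu)-f\|_2^2\,dh$. For almost every $(x,h)$ with $0<h<2^{-k}$,
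\[
|(\zeta_Rf)(x+he_\nu)-(\zeta_Rf)(x)|\le\zeta_R(x)\,\omega_k^\nu f(x)+Ch|f(x+he_\nu)| .
\]
Hence $\|\zeta_Rf\|_{H^{1/2}}\le C\|f\|_{Y_{2R}}$, and \eqref{OSC} implies \eqref{SMOOTH}. \qed

\section{The drift of Carlen's diffusions: proof of Proposition \ref{PROP_DRIFT}}\label{SEC_DRIFT}

In this section $\psi$ is normalized and of finite energy, and $\P=\P^\psi$. We fix a direction $\nu$ and write $\partial=\partial_\nu$. A \emph{line} is a set $\{t\}\times(x+\R e_\nu)$. After a modification on a null set, the restriction of $\psi$ to almost every line is a continuous function in $H^1(\R)$, and in particular it is bounded. Note also that $\partial\rho=2\Re(\bar\psi\,\partial\psi)\in L^1$.

\subsection{Forward and backward martingales}
We first estimate the contribution of a derivative.

\begin{lem}\label{LEM_FB}
Let $m$ be a complex function on $[0,T]\times\R^d$ with $\partial m\in L^1\cap L^2$. Suppose that $|m|\le\gamma|\psi|$ for some $\gamma\in L^2\cap L^\infty$. Then $\cN(J(\partial m/\rho))\le C\|\gamma\|_2$.
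\end{lem}

\begin{proof}
We prove the inequality
\begin{equation}\label{FB}
\cN\big(J(\partial(\rho G)/\rho)\big)\le C\|\psi G\|_2
\end{equation}
for larger and larger classes of functions $G$. By \eqref{TRIV}, it is preserved when $\psi G$ converges in $L^2$ and $\partial(\rho G)$ converges in $L^1$.

Let first $G$ be smooth, and bounded with all its derivatives. Add the It\^o integral of $G(s,X_s)$ against $X^\nu$ on $[0,t]$ and the It\^o integral of $G(T-s,X_{T-s})$ against $X^\nu_{T-\cdot}$ on $[T-t,T]$. Their Riemann sums add up to
\[
-\sum_j\big(G(t_{j+1},X_{t_{j+1}})-G(t_j,X_{t_j})\big)\big(X^\nu_{t_{j+1}}-X^\nu_{t_j}\big),
\]
which converges to $-J_t(\partial G)$. The two drifts in \eqref{BM} add up to $2\Re(\nabla\psi/\psi)=\nabla\rho/\rho$. Therefore
\[
J_t\Big(\frac{\partial(\rho G)}\rho\Big)=-\int_0^tG(s,X_s)\,dW^\nu_s-\int_{T-t}^TG(T-s,X_{T-s})\,d\widehat W^\nu_s .
\]
Over $[0,T]$, each stochastic integral has $L^2(\P)$ norm $\|\psi G\|_2$. Doob's inequality and the orthogonality of martingale increments give \eqref{FB}. By mollification and dominated convergence, \eqref{FB} extends to all $G$ such that $G$ and $\partial G$ are bounded.

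Let $\ell_M$ be the indicator of the union of the lines on which $\sup|\psi|\le M$. For $\delta>0$, put $G=\ell_M\,m/(\rho+\delta)$. Then $G$ is bounded, and $\partial G\in L^2$ because
\begin{equation}\label{DOM}
\frac{|m\,\partial\rho|}{(\rho+\delta)^2}\le2\gamma\,|\partial\psi|\,\frac\rho{(\rho+\delta)^2}.
\end{equation}
Mollify $G$ in the variable $x_\nu$ only. The resulting functions belong to the previous class and vanish where $\ell_M=0$. They converge to $G$ boundedly and almost everywhere, and their derivatives converge to $\partial G$ in $L^2$. Since $\ell_M\rho\in L^2$, \eqref{FB} holds for $G$. Now $|\psi G|\le\gamma$ and
\[
\partial(\rho G)=\ell_M\Big(\frac\rho{\rho+\delta}\,\partial m+\frac{\delta\,m\,\partial\rho}{(\rho+\delta)^2}\Big).
\]
By \eqref{DOM} and dominated convergence, this tends to $\mathbf 1_{\rho>0}\,\partial m$ in $L^1$ as $\delta\to0$ and $M\to\infty$. The lemma follows.
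\end{proof}

\subsection{Decomposition of the drift}
Lemma \ref{LEM_FB} requires $m$ to be dominated by $|\psi|$, which rules out the usual mollifications of $\psi$. We use instead an approximation whose modulus stays below $|\psi|$.

Fix $k\ge0$ and put $h=2^{-k-1}$. On a given line, let $z_l$ be the value of $\psi$ at the leftmost point of the interval $x_\nu\in[(l-1)h,(l+1)h]$ at which $|\psi|$ is minimal. Let $\psi^{(k)}$ be the function on this line which equals $z_l$ at $x_\nu=lh$ for each $l\in\mathbb Z$, and is affine in between. This defines a measurable function on $[0,T]\times\R^d$. A point with $lh\le x_\nu\le(l+1)h$ lies in the two intervals which define $z_l$ and $z_{l+1}$, and these have length $2^{-k}$. Therefore
\begin{equation}\label{MINOR}
|\psi^{(k)}|\le|\psi|,\qquad|\psi-\psi^{(k)}|\le\omega_k^\nu\psi,\qquad|\partial\psi^{(k)}|\le2^{k+1}\omega_k^\nu\psi .
\end{equation}

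Let $g\in C_c^\infty(\R\times B_R)$. Put $g_0=g*\kappa_1$, and $g_k=g*(\kappa_{2^{-k}}-\kappa_{2^{1-k}})$ for $k\ge1$. These functions are smooth and vanish for $x\notin B_{2R}$, and $\sum_kg_k=g$ in $L^2([0,T];H^1)$. For $k\ge1$, the corresponding Fourier multiplier is bounded by $C\min(2^{-k}|\xi|,2^k|\xi|^{-1})$. By Plancherel's theorem,
\begin{equation}\label{LP}
\sum_{k\ge0}\big(2^k\|g_k\|_2^2+2^{-k}\|\partial g_k\|_2^2\big)\le C\|g\|_{\bH}^2 .
\end{equation}
The $\nu$-th component of $I(g_k)$ is $I^\nu(g_k)=J(\bar\psi\,\partial g_k/\rho)$, and
\[
\bar\psi\,\partial g_k=\partial\big(\overline{\psi^{(k)}}g_k\big)+\big(\bar\psi-\overline{\psi^{(k)}}\big)\partial g_k-g_k\,\partial\overline{\psi^{(k)}} .
\]
By \eqref{MINOR}, Lemma \ref{LEM_FB} applies to the first term with $\gamma=|g_k|$. We bound the other two by \eqref{TRIV} and \eqref{MINOR}. This gives
\[
\cN(I^\nu(g_k))\le C\|g_k\|_2+C\,2^{k/2}\|\omega_k^\nu\psi\|_{L^2([0,T]\times B_{2R})}\big(2^{-k/2}\|\partial g_k\|_2+2^{k/2}\|g_k\|_2\big).
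\]
By \eqref{TRIV}, the series $\sum_kI^\nu(g_k)$ converges to $I^\nu(g)$ in the norm $\cN$. The Cauchy--Schwarz inequality, \eqref{LP} and Proposition \ref{PROP_OSC} now yield
\[
\cN(I^\nu(g))\le C\big(1+\|\psi\|_{L^2([0,T];Y_{2R})}\big)\|g\|_{\bH}\le C\sqrt R\,\|g\|_{\bH}.
\]
Summing over $\nu$ proves Proposition \ref{PROP_DRIFT}. \qed

\section{Uniqueness and non-uniqueness}\label{SEC_UNI}

\subsection{Generic uniqueness: proof of Theorem \ref{THM_UNI}}\label{SUB_GEN}
We take the three points in turn.

\medskip
\noindent\emph{(i) States of locally finite energy.} Let $\P$ be a solution and let $\delta>0$. For every $R$, $\nabla(\psi*\kappa_\eps)\to\nabla\psi$ in $L^2([\delta,T-\delta]\times B_R)$. By (B), the increments of $Z$ on $[\delta,T-\delta]$ are therefore ordinary integrals of $\nabla\psi/\psi$, and
\[
\int_\delta^{T-\delta}|b(s,X_s)|^2ds<\infty\quad\text{a.s.}
\]
Thus $X$ is a weak solution of $dX=b\,dt+dW$ on $[\delta,T-\delta]$ in the usual sense, with initial density $\rho_\delta$. Two weak solutions with the same initial law and this integrability property have the same law, by Girsanov's theorem \cite[Proposition 5.3.10]{KS91}. Letting $\delta\to0$ and using the continuity of paths, we see that $\P$ is determined.

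Let $V=0$. If $\psi_0\in H^{1/2}$, the assumption follows from \eqref{KATO} applied to $\nabla\psi$. If $|x|\psi_0\in L^2$, it follows from the identity $(x+\ii t\nabla)\psi_t=U(t)(x\psi_0)$.

\medskip
\noindent\emph{(ii) The Baire argument.} For an integer $K\ge K_0$, let $D_K(\psi_0)$ be the diameter of the nonempty set $\cS_K(\psi)$ in the Prokhorov distance. By Proposition \ref{PROP_STAB}, $D_K$ is upper semicontinuous on $\bS$. The sets $\cS_K(\psi)$ increase with $K$, so
\[
\cU=\bigcap_{K\ge K_0}\ \bigcap_{l\ge1}\ \{D_K<1/l\}
\]
is a $G_\delta$ set. It is dense by \emph{(i)}. For $\psi_0\in\cU$, the solution lies in $\cS_{K_0}(\psi)$, and continuity follows again from Proposition \ref{PROP_STAB}.

\medskip
\noindent\emph{(iii) The Markov property.} Let $\P\in\cS_K(\psi)$ and $s\in(0,T)$. Let $\P'$ be the law under which $X|_{[0,s]}$ and $X|_{[s,T]}$ each have the same law as under $\P$, and are conditionally independent given $X_s$. Then $\P'$ satisfies (B). Splitting $I(g)$ at time $s$ shows that it satisfies (E$_{CK}$). By Lemma \ref{LEM_Z}, the increments of $Z$ on each of the two intervals are the same functions of the corresponding piece of the path under $\P$ and $\P'$.

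Under $\P'$, $W$ is therefore a Brownian motion of the forward filtration on $[0,s]$. For $s\le r<t$, the increment $W_t-W_r$ is a function of $X|_{[s,T]}$, has the right Gaussian law, and is independent of $X|_{[s,r]}$. Given $X|_{[s,T]}$, the law of $X|_{[0,s]}$ depends only on $X_s$. So this increment is independent of $X|_{[0,r]}$. The same reasoning applies to $\widehat W$, and $\P'$ is a solution. If $\psi_0\in\cU$, then $\P=\P'$, which is the Markov property at time $s$. \qed

\subsection{A state with two solutions: proof of Theorem \ref{THM_NON}}
A long and fast wave packet which crosses a region of constant density pushes the particles by an almost instantaneous shear. The squared $L^2$ norm of the packet is the integral of the displacement profile. We can thus afford infinitely many shears, just before and just after a given time, and we choose them so that their compositions oscillate.

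We shift the time interval to $[-T/2,T/2]$, so that $\psi_0$ now denotes the value at the middle time. Waves are free and need not be normalized; $\P^\psi$ refers to $\psi/\|\psi_0\|_2$, which has the same drift. The time reversal of $\psi$ is the wave $\psi^*_t=\overline{\psi_{-t}}$. Its forward drift is the backward drift of $\psi$.

\medskip
\noindent\emph{(i) A sequence of shears.} Put $\ell_k=1/(2k^2)$, so that $\sum_{k\ge1}\ell_k<1$. With $\{\cdot\}$ the fractional part, let
\[
\Theta_k(x)=x-\ell_k\{x_2/\ell_k\}e_1\quad(k\text{ odd}),\qquad\Theta_k(x)=x-\ell_k\{x_1/\ell_k\}e_2\quad(k\text{ even}).
\]
Let $\Sigma_0$ be the identity and $\Sigma_k=\Theta_k\circ\dots\circ\Theta_1$. These maps are bijections which preserve Lebesgue measure and move each point by less than $1$.

Away from its discontinuities, $\Theta_k$ has a constant differential $A_k$, which depends only on the parity of $k$. On the plane spanned by $e_1$ and $e_2$, we have $A_2A_1=\left(\begin{smallmatrix}1&-1\\-1&2\end{smallmatrix}\right)$, with eigenvalue $(3-\sqrt5)/2<1$. Let $v\ne0$ be a corresponding eigenvector. Then $v_0=v$ and $v_k=A_k\cdots A_1v$ satisfy $|v_k|\le Ce^{-ck}|v|$. The identity $\Theta_k(y+v_{k-1})=\Theta_k(y)+v_k$ holds for all $y\in B_2$ outside a set of measure at most $C|v_{k-1}|/\ell_k$. The sum of these measures is at most $C|v|$. We can therefore fix $v$ with $|v|<1$ such that
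\[
E=\{x\in B_1:\ \Sigma_k(x+v)=\Sigma_k(x)+v_k\text{ for all }k\}
\]
has positive measure.

\medskip
\noindent\emph{(ii) The observable.} Let $0<t_*<T/2$. Let $\mathcal A$ be the class of waves such that
\[
\psi_0\in C_c^\infty(\R^d),\qquad\psi_0=1\text{ on }\overline B_{10},\qquad|\psi-1|<\tfrac12\text{ on }[-t_*,t_*]\times\overline B_{10}.
\]
Fix $\varsigma\in C_c^\infty(B_{10})$ equal to $1$ on $\overline B_9$, and a continuous function $\vartheta$ with $\mathbf 1_{[0,8]}\le\vartheta\le\mathbf 1_{[0,9]}$ on $\R_+$. For $\psi\in\mathcal A$, the field $\varsigma b$ is smooth and compactly supported on $[0,t_*]\times\R^d$. Let $X^x$ solve $dX=\varsigma b\,dt+dW$ with $X_0=x$, and put
\[
\Phi(X)=(v\cdot X_{t_*})\,\vartheta\Big(\sup_{0\le t\le t_*}|X_t|\Big),\qquad u_\psi(x)=\E\,\Phi(X^x),\qquad\hat u_\psi=u_{\psi^*}.
\]
These functions are bounded by $9$. Fix a continuous $h$ with $\mathbf 1_{B_3}\le h\le\mathbf 1_{B_4}$. Pathwise uniqueness up to the exit from $B_9$, used in both directions of time, and the Markov property give
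\begin{equation}\label{LAMBDA}
\Lambda(\psi):=\int h\,u_\psi\hat u_\psi\,dx=\|\psi_0\|_2^2\;\E^{\P^\psi}\big[h(X_0)\,\Phi(X_\cdot)\,\Phi(X_{-\cdot})\big].
\end{equation}

Take a real $\psi^0_0\in C_c^\infty$ equal to $1$ on $\overline B_{10}$. For small $t_*$, the wave $\psi^0$ belongs to $\mathcal A$. Since $(\psi^0)^*=\psi^0$, we have $u_{\psi^0}=\hat u_{\psi^0}=:w_0$. As $t_*\to0$, $w_0(x)\to v\cdot x$ uniformly on $B_6$. We fix $t_*$ so small that $w_0(x+v)-w_0(x)\ge|v|^2/2$ on $B_1$.

Put $w_k=w_0\circ\Sigma_k^{-1}$. Changing variables on $\Sigma_k(E)\subset B_2$, we get
\[
\int_{B_2}|w_k(y+v_k)-w_k(y)|^2dy\ge\int_E|w_0(x+v)-w_0(x)|^2dx\ge\tfrac14|v|^4|E| .
\]
Since $v_k\to0$, the sequence $(w_k)$ cannot converge in $L^2(B_3)$. It is thus not a Cauchy sequence, and there are $c_0>0$ and $k_1<k_2<\dots$ such that
\begin{equation}\label{GAP}
\int h\,(w_{k_{j+1}}-w_{k_j})^2dx\ge c_0\qquad\text{for all }j .
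\end{equation}

\medskip
\noindent\emph{(iii) Shears produced by wave packets.} Write $x=(x_1,x')$. The following lemma is proved in Appendix \ref{APP}.

\begin{lem}\label{LEM_PULSE}
Let $\psi\in\mathcal A$, and let $a\in C_c^\infty(\R^{d-1})$ with $0\le a\le1$. There are waves $\beta^N$ with $\|\beta^N_0\|_2=\|a\|_{L^2}$ such that, for large $N$, $\psi+\beta^N\in\mathcal A$ and the supports of $\beta^N_0$ and $\psi_0$ are disjoint. Moreover, for all $x\in B_6$,
\[
u_{\psi+\beta^N}(x)\to u_\psi\big(x+a(x')^2e_1\big)\quad\text{and}\quad\hat u_{\psi+\beta^N}(x)\to\hat u_\psi(x)\qquad\text{as }N\to\infty .
\]
\end{lem}

By symmetry, the lemma also holds with the first two coordinates exchanged, and with the roles of $u$ and $\hat u$ exchanged. Let $\delta>0$. We say that $\psi\in\mathcal A$ has \emph{level $(k,l)$} if
\[
\|u_\psi\circ\Sigma_k-w_0\|_{L^2(B_5)}<\delta\qquad\text{and}\qquad\|\hat u_\psi\circ\Sigma_l-w_0\|_{L^2(B_5)}<\delta .
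\]
The wave $\psi^0$ has level $(0,0)$. Since $\Sigma_k^{-1}(B_4)\subset B_5$ for all $k$, a wave of level $(k,l)$ satisfies
\begin{equation}\label{LEVEL}
\Big|\Lambda(\psi)-\int h\,w_kw_l\,dx\Big|\le C_1\delta ,
\end{equation}
where $C_1$ depends only on $d$. We fix $\delta$ with $4C_1\delta<c_0$.

Let $\psi$ have level $(k-1,l)$, say with $k$ odd. Choose $a$ supported in $\{|x'|\le7\}$, with $a^2\le\ell_k$, and with $a(x')^2=\ell_k\{x_2/\ell_k\}$ on $\{|x'|\le6\}$ outside a set of small measure. Then take $N$ large. By Lemma \ref{LEM_PULSE} and dominated convergence, we can make $u_{\psi+\beta^N}-u_\psi\circ\Theta_k^{-1}$ and $\hat u_{\psi+\beta^N}-\hat u_\psi$ as small as we wish in $L^2(B_6)$. Recall that $\Sigma_j(B_5)\subset B_6$ for all $j$, that $\Theta_k^{-1}\circ\Sigma_k=\Sigma_{k-1}$, and that levels are defined by strict inequalities. So we can arrange that $\psi+\beta^N$ has level $(k,l)$, with $\|\beta_0^N\|_2^2\le C\ell_k$. The case of even $k$, and the passage from $(k,l-1)$ to $(k,l)$, are handled in the same way.

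\medskip
\noindent\emph{(iv) Conclusion.} Starting from $\psi^0$ and raising one index by one at each step, we build waves $\psi^n\in\mathcal A$ whose levels pass, for each $j$, through
\[
(k_j,k_j),\qquad(k_{j+1},k_j),\qquad(k_{j+1},k_{j+1}).
\]
The increments $\psi^{n+1}_0-\psi^n_0$ have disjoint supports, and the sum of their squared norms is at most $C\sum\ell_k$. So $\psi^n_0$ converges in $L^2$ to a nonzero limit. By unitarity, so do the values at the initial time $-T/2$, which are Schwartz functions.

Suppose that $\P^{\psi^n}$ converges weakly. The functional in \eqref{LAMBDA} is bounded and continuous, so $\Lambda(\psi^n)$ converges. Expanding the square and using \eqref{LEVEL} at the three levels above, we obtain
\[
\limsup_j\int h\,(w_{k_{j+1}}-w_{k_j})^2dx\le4C_1\delta<c_0 ,
\]
which contradicts \eqref{GAP}. By Theorem \ref{THM_EX}, the sequence $(\P^{\psi^n})$ is tight. It thus has two distinct limit points, and both are solutions for the normalized limit wave. \qed

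\appendix
\section{Proof of Lemma \ref{LEM_PULSE}}\label{APP}

Here the implied constants may depend on $\psi$ and $a$, but not on $N$. Fix a real $\varpi\in C_c^\infty((-2,-1))$ with $\int\varpi^2=1$. Let $\varpi_s$ and $a_t$ be the free evolutions of $\varpi$ on $\R$ and of $a$ on $\R^{d-1}$. Put
\[
L=N^{3/4},\qquad\eps=L^{-1/2}=N^{-3/8},\qquad t_N=3L/N=3N^{-1/4},
\]
and define $\beta=\beta^N$ by
\begin{equation}\label{BETA}
\beta(t,x)=\eps\,e^{\ii(Nx_1-N^2t/2)}\,\varpi_{t/L^2}\Big(\frac{x_1-Nt}L\Big)\,a_t(x').
\end{equation}
By scaling and Galilean invariance, $\beta$ is a free wave. Its datum is smooth and compactly supported in $\{-2L<x_1<-L\}$, and has norm $\|a\|_{L^2}$. Since $N\eps^3\le1$, we have, uniformly in $(t,x)$,
\begin{equation}\label{DER}
\beta=O(\eps),\qquad\nabla\beta=\ii N\beta\,e_1+O(\eps),\qquad\Delta\beta=-N^2\beta+O(1).
\end{equation}
This gives the assertions on norms and supports, and $\psi+\beta\in\mathcal A$ for large $N$. Let $b$ and $\tilde b$ be the drifts of $\psi$ and $\psi+\beta$.

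\medskip
\noindent\emph{(i) Outside the crossing time.} If a Schwartz function $f$ equals a constant $c$ on an open set, then $U(t)f-c$ and its space derivatives are $O(|t|^M)$ on that set for every $M$. This is Taylor's formula in $t$, because $\Delta^jf=0$ there for $j\ge1$.

For large $N$, $x\in B_{10}$ and $t\in[-t_*,t_*]\setminus[0,t_N]$, the point $(x_1-Nt)/L$ lies outside $[-2,-1]$. So $\beta$ and $\nabla\beta$ are $O(N^{-M})$ there for every $M$. On these time intervals, the forward and backward drifts of $\psi+\beta$ thus converge uniformly on $B_{10}$ to those of $\psi$, which are Lipschitz. Gronwall's lemma gives $\hat u_{\psi+\beta}\to\hat u_\psi$.

\medskip
\noindent\emph{(ii) During the crossing time.} We now work on $[0,t_N]\times B_{10}$. By the same use of Taylor's formula, $\psi-1$ and $\nabla\psi$ are $O(N^{-M})$ on this set. From $\tilde b=\Re[(1-\ii)\nabla(\psi+\beta)/(\psi+\beta)]$ and \eqref{DER},
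\begin{equation}\label{BTILDE}
\tilde b=N\Re\big[(1+\ii)(\beta-\beta^2)\big]e_1+O(1).
\end{equation}
We remove the oscillating terms by a corrector, as in periodic homogenization. Let $\cL=\partial_t+\frac12\Delta+\tilde b\cdot\nabla$. Since $\partial_t\beta=\frac\ii2\Delta\beta$, \eqref{DER} and \eqref{BTILDE} give
\begin{align*}
\cL\beta&=\frac{N^2}2\Big[-(1+\ii)\beta+(\ii-1)\beta^2+(1+\ii)|\beta|^2\Big]+O(N),\\
\cL(\beta^2)&=2\beta\,\cL\beta+\nabla\beta\cdot\nabla\beta=-(2+\ii)N^2\beta^2+O(N).
\end{align*}
Put $\chi=\frac2N\Re\big[\beta-\beta^2/(2+\ii)\big]$. Then $\chi$ and $\nabla\chi$ are $O(\eps)$, and
\[
\cL\chi=-N\Re\big[(1+\ii)(\beta-\beta^2)\big]+N|\beta|^2+O(1).
\]
By \eqref{BETA}, $L|\beta|^2=\varpi(-Nt/L)^2a(x')^2+O(t+1/L)$. As $Nt/L\le3$ and $N\le L^2$, we arrive at
\begin{equation}\label{CORR}
\cL(x_1+\chi)=\frac NL\,\varpi\Big(-\frac{Nt}L\Big)^2a(x')^2+O(1).
\end{equation}

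Let $x\in B_6$, and let $\tilde X$ solve $d\tilde X=\varsigma\tilde b\,dt+dW$ with $\tilde X_0=x$. Let $\sigma$ be the minimum of $t_N$ and the exit time from $B_9$. By \eqref{BTILDE}, $\sup_{t\le\sigma}|\tilde X'_t-x'|\to0$ in probability. Apply It\^o's formula to $x_1+\chi$. The martingale part has bracket $O(t_N)$, so \eqref{CORR} yields
\[
\sup_{t\le\sigma}\Big|\tilde X_t-x-a(x')^2\Big(\int_{-Nt/L}^0\varpi^2\Big)e_1\Big|\longrightarrow0\quad\text{in probability}.
\]
Since $a\le1$, the process stays in $B_8$ up to time $t_N$ with probability tending to $1$. Consequently $\tilde X_{t_N}\to y:=x+a(x')^2e_1$ in probability.

\medskip
\noindent\emph{(iii) Conclusion.} Let $X^y$ be the solution with drift $\varsigma b$, started from $y$ and driven by the same $W$. It also stays in $B_8$ up to time $t_N$ with probability tending to $1$, and $\tilde X_{t_N}-X^y_{t_N}\to0$ in probability. By step \emph{(i)} and Gronwall's lemma, $\tilde X-X^y\to0$ in probability, uniformly on $[t_N,t_*]$. As $\vartheta=1$ on $[0,8]$, it follows that $\Phi(\tilde X)-\Phi(X^y)\to0$ in probability. Since $\Phi$ is bounded, $u_{\psi+\beta}(x)\to u_\psi(y)$. \qed

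\begin{rem}[On the drift of a generic state]\label{REM_GEN}
Let $V=0$. By \eqref{SMOOTH}, the formal product $\rho b$, namely $q(\psi)=\Re[(1-\ii)\bar\psi\nabla\psi]$, defines a continuous quadratic map from data in $L^2$ to distributions. Let $O$ be a ball in space-time. The set of data for which $q(\psi)$ has total variation at most $n$ on $O$ is closed. If it had an interior point, the parallelogram identity would make this total variation bounded on bounded subsets of $L^2$.

This is not the case. Translate $O$ so that it is centered at the origin, and take $\psi$ and $\beta$ as above with $a(0)\ne0$ (and $a=1$ if $d=1$). For $0\le t\le t_N$ and $x\in B_{10}$, the first component of $q(\psi+\beta)$ is $N\Re[(1+\ii)\beta]+O(N\eps^2)$. Its norm in $L^1(O)$ is thus at least $cN\eps t_N=3c/\eps$, which is unbounded. By Baire's theorem and homogeneity, for a residual set of $\psi_0\in\bS$ the distribution $\rho b$ is not a measure on any open set. In particular, this is so for a generic element of $\cU$.
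\end{rem}

\end{document}
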